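\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Uea}{\mathcal{U}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\MV}{\mathrm{M}}
\newcommand{\LV}{\mathrm{L}}
\newcommand{\RV}{\mathrm{R}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}

\title[Dual relaxed Verma modules as global sections]{A short proof of Eicher's realization of dual relaxed Verma modules on the Kashiwara flag scheme}
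\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_w$ be a finite dimensional Schubert cell in the Kashiwara flag scheme of an affine Kac-Moody algebra, and let $s_i$ be a simple reflection with $s_iw<w$. Eicher proved that, for a regular antidominant twist, the global sections of the $*$-direct image of the trivial local system on $X_w\cap s_iX_w$ form the dual of a relaxed Verma module. We give a short proof. The global sections and their twist by $s_i$ restrict to the same induced module over a Borel subalgebra. Together with the Casimir operator this shows that all nonzero submodules contain one fixed vector, and the theorem follows. We need no auto-equivalence or exact sequence of $\sh{D}$-modules, and we do not use the theorem of Kashiwara-Tanisaki on the direct image from $X_w$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

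\section{Introduction and Organization}

The purpose of this article is to give a short proof of \cite[Theorem 10.2]{Eic16}, which realizes duals of relaxed Verma modules over an affine Kac-Moody algebra $\fr{g}$ on the Kashiwara flag scheme $X$. We recall the theorem in Section \ref{ssec:statement}, outline the proof in Section \ref{ssec:outline} and discuss earlier work in Section \ref{ssec:related}.

\subsection{Relaxed Verma modules as global sections}\label{ssec:statement}
A relaxed Verma module is induced from the minimal parabolic subalgebra of a simple root $\alpha_i$, starting from an $\fr{sl}_2$-module whose weights are unbounded in both directions. Such modules were introduced for $\widehat{\fr{sl}_2}$ in \cite{FST98} and for general $\fr{g}$ in \cite{Eic16}. We are concerned with the module $\RV(\nu,=)$, where $\nu(h_i)\in\ZZ_{\geq0}$. It is the universal module generated by a vector of weight $\nu$ that is killed by $f_ie_i$ and by all positive root spaces other than $\CC e_i$.

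For $s_iw<w$ let $\sh{R}_{*w}(\lambda)$ be the $\lambda$-twisted $*$-direct image of the trivial local system on $X_w\cap s_iX_w$. Eicher's theorem, Theorem \ref{Thm:main} below, states that
\begin{align*}
\overline{\Ho^0}(X,\sh{R}_{*w}(\lambda))\cong\RV(w\cdot\lambda,=)^{\vee}
\end{align*}
whenever $\lambda$ is integral and $\lambda+\rho$ is regular antidominant. We prove it for all $\fr{g}$, $i$, $w$ and $\lambda$ allowed in \cite{Eic16}. The same proof applies to some singular weights, see Remark \ref{Rem:singular}.

\subsection{Outline of the proof}\label{ssec:outline}
Let $\Gamma$ be the module of global sections and put $\nu=w\cdot\lambda$. After fixing the setup in Section \ref{sec:setup}, we describe the twisted top forms on $X_w\cap s_iX_w$ in Section \ref{sec:intersection}. In Section \ref{sec:sections} we show that, as modules over the Borel subalgebra $w\fr{b}^-$, both $\Gamma$ and its twist by $s_i$ are induced from this space of forms. This is the only geometric input.

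Section \ref{sec:identification} is algebraic. The vectors of $\Gamma$ killed by a power of $e_i$ form a submodule with the character of the Verma module $\MV(\nu)$. If it has a singular vector of weight $\eta$, the induced structure gives $\eta=w\cdot(\lambda-\gamma)$ with $\gamma$ a sum of positive roots, and the Casimir operator gives
\begin{align*}
(\gamma,\gamma)=2(\lambda+\rho,\gamma)\;.
\end{align*}
The left side is nonnegative, and the right side is negative unless $\gamma=0$. Applying this to $\Gamma$ and to its twist, we find that every nonzero submodule of $\Gamma$ contains the line $\Gamma_\nu$. Hence $\Gamma^\vee$ is generated by a vector of weight $\nu$. This vector satisfies the defining relations of $\RV(\nu,=)$, and the two characters agree.

\subsection{Related results}\label{ssec:related}
The only earlier proof we know is the original one. It constructs an auto-equivalence of the category of twisted holonomic $\sh{D}$-modules on $X$ and determines its effect on cohomology \cite[Section 8]{Eic16}. It then derives two exact sequences of $\sh{D}$-modules \cite[Section 9.2]{Eic16} and applies \cite[Theorem 3.4.1]{KT95}, which identifies the sections of the $*$-direct image from a Schubert cell with a dual Verma module. Finally it analyzes the submodules of $\RV(\nu,=)$ and computes the $\fr{sl}_2$-action on the top level of $\Gamma$ \cite[Section 10.2]{Eic16}. We use none of these steps. From \cite{KT95} we take only the construction of the objects involved, and the identification of the dual Verma module comes out as a by-product (Remark \ref{Rem:KT}).

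Several ingredients are not ours. The idea of exploiting the symmetry between $X_w$ and $s_iX_w$ is Eicher's, and Lemma \ref{Lemma:Z} is the set-theoretic part of \cite[Lemma 3.1]{Eic16}. Proposition \ref{Prop:induced} refines the computations in a chart of \cite[Lemma 3.2.1]{KT95} and \cite[Theorems 5.1 and 10.1]{Eic16}. The filtration \eqref{eq:gr} is the algebraic form of the filtration by normal order, used for instance in \cite{HMSW87}. The method of Lemma \ref{Lemma:socle} is to confine the weights of singular vectors by means of a nilpotent subalgebra and then to compare with a Verma module of the same character. It comes from the theory of Wakimoto modules, see \cite[Proposition 6.3]{Fre02} and \cite{Szc01}. For the relation of Schubert cells to twisted Verma modules and Wakimoto modules see \cite{FF90} and \cite{AL03}.

For $w=s_i$, \cite[Section 10.1]{Eic16} also treats arbitrary monodromy and the $!$-direct image, by reduction to the results of \cite{Eic15} on the projective line. That is a separate statement, which we neither use nor reprove.

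\subsection{Notation}
The ground field is $\CC$.

\smallskip
\begin{tabular}{ll}
$\Uea L$, $\Sym L$ & enveloping algebra and symmetric algebra of $L$\\
$M_\eta$, $\ch M$ & weight space and formal character of $M$\\
$\CC_\eta$ & one dimensional module of weight $\eta$\\
$\CC[Y]$, $\Omega_Y$ & regular functions and sheaf of top forms on a smooth variety $Y$
\end{tabular}

\section{Setup}\label{sec:setup}
Our conventions are those of \cite{KT95} and \cite{Eic16}.

\subsection{Affine Kac-Moody algebras}\label{ssec:KM}
Let $\fr{g}=\fr{n}^-\oplus\fr{h}\oplus\fr{n}$ be an affine Kac-Moody algebra, possibly twisted, with simple roots $\alpha_j$, coroots $h_j$ and generators $e_j,f_j$, $j\in I$. We write $\Phi^{>0}$, $\Phi^{<0}$ for the positive and negative roots, $W$ for the Weyl group, $\fr{b}^-=\fr{h}\oplus\fr{n}^-$ and $Q^+=\sum_j\ZZ_{\geq0}\alpha_j$. Choose $\rho\in\fr{h}^*$ with all $\rho(h_j)=1$ and put $y\cdot\lambda=y(\lambda+\rho)-\rho$. Let $P\subseteq\fr{h}^*$ be a lattice containing the $\alpha_j$ on which the $h_j$ are integral, and let $T$ be the torus with character lattice $P$.

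The standard $W$-invariant form on $\fr{h}^*$ satisfies
\begin{align}\label{eq:form}
(\alpha_j,\alpha_j)>0\;,\qquad 2(\eta,\alpha_j)=(\alpha_j,\alpha_j)\,\eta(h_j)\;,\qquad(\gamma,\gamma)\geq0\quad\text{for }\gamma\in Q^+\;.
\end{align}
The last inequality holds because $\fr{g}$ is affine, see \cite[Section 2.1 and Proposition 4.7]{Kac90}. We write $|\eta|^2=(\eta,\eta)$.

\emph{Throughout we fix $i\in I$ and write $\alpha,e,f,s$ for $\alpha_i,e_i,f_i,s_i$.} Let $\fr{g}_i=\CC f\oplus\fr{h}\oplus\CC e$. Let $\fr{n}_i$ and $\fr{n}_i^-$ be the sums of the positive and of the negative root spaces not contained in $\fr{g}_i$, and let $\fr{p}_i=\fr{g}_i\oplus\fr{n}_i$. Conjugation by $\dot s=\exp(e)\exp(-f)\exp(e)$ is denoted by ${}^s(\cdot)$. In particular ${}^se=-f$.

The \emph{degree} of $\beta=\sum_jk_j\alpha_j$ is $\deg\beta=\sum_{j\neq i}k_j$. There are finitely many roots of each degree. Indeed, if $\beta$ is a root of degree $d>0$, then $0\leq k_j\leq d$ for $j\neq i$, and the positivity of $s\beta$ gives $0\leq k_i\leq-\sum_{j\neq i}k_j\alpha_j(h_i)$. All roots of $\fr{n}_i^-$ have negative degree. Hence $\Sym\fr{n}_i^-$ is finite dimensional in each degree, equals $\CC$ in degree zero and vanishes in positive degrees.

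\subsection{$\fr{g}$-modules}
For a $\fr{g}$-module $M$ let $M^s$ be the same vector space, with $\xi\in\fr{g}$ acting as ${}^s\xi$. Thus $(M^s)_\eta=M_{s\eta}$. If $M$ is a weight module with finite dimensional weight spaces, its dual is $M^\vee=\bigoplus_\eta M_\eta^*$ with $(\xi\phi)(v)=\phi(\tau(\xi)v)$. Here $\tau$ is the anti-involution of $\fr{g}$ that fixes $\fr{h}$ pointwise and exchanges $e_j$ and $f_j$. A \emph{singular vector} is a nonzero weight vector killed by $\fr{n}$. We write $\MV(\nu)$ and $\LV(\nu)$ for the Verma module and the simple module of highest weight $\nu$. The following fact is standard.

\begin{Lemma}\label{Lemma:Casimir}
If a weight module $M$ with $\ch M=\ch\MV(\nu)$ has a singular vector of weight $\eta$, then $|\eta+\rho|^2=|\nu+\rho|^2$.
\end{Lemma}
\begin{proof}
$M$ lies in category $\sh{O}$. For any module in this category $\ch M=\sum_\mu[M:\LV(\mu)]\ch\LV(\mu)$, where $[M:\LV(\mu)]\neq0$ if and only if $\LV(\mu)$ is a subquotient of $M$ \cite[Section 9.6 and Proposition 9.7]{Kac90}. By descending induction on $\mu$ the character determines these multiplicities. So $\LV(\eta)$ is a subquotient of $\MV(\nu)$. The Casimir operator acts on a module of highest weight $\mu$ by $|\mu+\rho|^2-|\rho|^2$ \cite[Lemma 9.8]{Kac90}, and the claim follows.
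\end{proof}

\begin{Def}\label{Def:R}
Let $\nu\in P$ with $n=\nu(h_i)\geq0$. Let $E(\nu)$ be the $\fr{g}_i$-module with one generator $v$ and the relations $fev=0$ and $hv=\nu(h)v$, $h\in\fr{h}$. We let $\fr{n}_i$ act on it by zero and put
\begin{align*}
\RV(\nu,=)=\Uea\fr{g}\otimes_{\Uea\fr{p}_i}E(\nu)\;.
\end{align*}
\end{Def}

The elements $1,e^k,f^k$, $k\geq1$, are a basis of $\Uea\fr{g}_i$ as a right module over the polynomial algebra $(\Sym\fr{h})[fe]$. So $v,e^kv,f^kv$ are a basis of $E(\nu)$. The vectors $f^{n+1}v$ and $ev$ generate a highest weight and a lowest weight Verma module of $\fr{g}_i$, and the quotient by their sum is simple of dimension $n+1$. Thus $E(\nu)$ is the module denoted $\CC_\nu\otimes\RV^{\fr{sl}_2}(n,=)$ in \cite{Eic16}. By the PBW theorem
\begin{align}\label{eq:chR}
\RV(\nu,=)\cong\Sym\fr{n}_i^-\otimes\CC[x,x^{-1}]\otimes\CC_\nu
\end{align}
as $\fr{h}$-module, where $x$ has weight $-\alpha$.

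\subsection{Kashiwara flag scheme}\label{ssec:X}
We list the features of the construction in \cite{Kas89} and \cite[Sections 1 and 2]{KT95} that we use. The scheme $X=G/B$ carries line bundles $\sh{O}_X(\lambda)$, $\lambda\in P$. The torus $T$, the pro-unipotent group $U^-$ of $\fr{n}^-$ and the root subgroups $U(\beta)$ of the real roots act on $X$ and on these bundles. We denote the infinitesimal action of $\xi\in\fr{g}$ on local sections by $\partial(\xi)$. The fiber of $\sh{O}_X(\lambda)$ at the $T$-fixed point $yB$, $y\in W$, has weight $y\lambda$.

Let $U_y$ and $U_y^-$ be the groups with roots $\Phi^{>0}\cap y\Phi^{<0}$ and $\Phi^{<0}\cap y\Phi^{<0}$ respectively. The map
\begin{align}\label{eq:chart}
U_y^-\times U_y\rightarrow N(X_y)\;,\quad(u_1,u_2)\mapsto u_1u_2yB\;,
\end{align}
is an isomorphism onto the translate $N(X_y)=yN(X_1)$ of the open big cell. The Schubert cells $X_y=U_yyB$ are pairwise disjoint, and each is stable under $T$ and under $U(\beta)$ for $\beta>0$.

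Fix $w\in W$ and let $Y=X^{\leq w}=\bigcup_{y\leq w}N(X_y)$. Let $\fr{n}_l^-\subseteq\fr{n}^-$ be the sum of the root spaces of height $\leq-l$ and let $U_l^-\subseteq U^-$ be the corresponding normal subgroup. For large $l$ it acts freely on $Y$, the quotient $Y_l=U_l^-\backslash Y$ is a smooth quasi-projective variety (see also \cite[Lemma A.2]{SVV14}), and $\sh{O}_X(\lambda)$ descends to a line bundle $\sh{O}_{Y_l}(\lambda)$. \emph{We always take $l$ large.} The projections are denoted by $p^k_l:Y_k\to Y_l$, $k\geq l$.

For each $\xi\in\fr{g}$ there is an $m\geq0$ with $[\xi,\fr{n}^-_{l+m}]\subseteq\fr{n}^-_l$ for all $l$. Then $\partial(\xi)$ is a first order differential operator taking local sections on $Y_l$ to local sections on $Y_{l+m}$ \cite[Lemma 2.3.1]{KT95}. For $\xi\in\fr{b}^-$ one can take $m=0$.

\section{Twisted top forms on $X_w\cap s_iX_w$}\label{sec:intersection}

\emph{From now on $sw<w$, $\lambda\in P$, $\nu=w\cdot\lambda$ and $Z=X_w\cap sX_w$.} We put
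\begin{align*}
\fr{u}=\fr{n}\cap w\fr{n}^-\;,\qquad\fr{v}=\fr{n}^-\cap w\fr{n}^-\;,\qquad\fr{a}=\fr{h}\oplus\fr{u}\;,\qquad\fr{q}=w\fr{b}^-=\fr{v}\oplus\fr{a}\;.
\end{align*}
The roots of $U_w$ are $\alpha$ and the roots of ${}^sU_{sw}$. So $e\in\fr{u}$, and every element of $U_w$ is uniquely of the form $\exp(xe)u'$ with $x\in\CC$ and $u'\in{}^sU_{sw}$. We regard $x$ as a function on $X_w\cong U_w$. It has weight $-\alpha$.

\begin{Lemma}\label{Lemma:Z}
$Z$ is the open subset $\{x\neq0\}$ of $X_w$.
\end{Lemma}
\begin{proof}
The points of $X_w$ are the $\exp(xe)\dot sp$ with $x\in\CC$ and $p\in X_{sw}$. Such a point lies in $sX_w$ if and only if its translate $\exp(-xf)p$ by $\dot s^{-1}$ lies in $X_w$. For $x=0$ the translate is $p\notin X_w$. For $x\neq0$ we have $\exp(-xf)\in U(\alpha)\dot sTU(\alpha)$ by the Bruhat decomposition of $\mathrm{SL}_2$, so the translate lies in $U(\alpha)\dot sX_{sw}=X_w$.
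\end{proof}

Thus $Z$ is smooth and affine. Since $\dot sZ=Z$, it is also open in $sX_w$. Let $\sh{O}_Z(\lambda)$ be the restriction of $\sh{O}_X(\lambda)$ and put
\begin{align*}
\Omega_Z(\lambda)=\Omega_Z\otimes\sh{O}_Z(\lambda)\;,\qquad C=\Ho^0(Z,\Omega_Z(\lambda))\;.
\end{align*}
The group $TU_w$ preserves $X_w$ and its conjugate by $\dot s$ preserves $sX_w$. Hence the vector fields of $\fr{a}$ and of ${}^s\fr{a}$ are tangent to $Z$, and both algebras act on $C$ by Lie derivatives. The element $\dot s$ acts on $C$ as well, and
\begin{align}\label{eq:sonC}
\dot s(\xi c)={}^s\xi\,(\dot sc)\qquad\text{for }\xi\in\fr{a},\ c\in C\;.
\end{align}

As $U_w$ acts simply transitively on $X_w$, the bundle $\Omega_{X_w}\otimes\sh{O}_X(\lambda)\vert X_w$ has a nowhere vanishing $U_w$-invariant section $\omega$. The roots of $\fr{u}$ add up to $\rho-w\rho$, so $\omega$ has weight $w\rho-\rho+w\lambda=\nu$. By Lemma \ref{Lemma:Z} we have $\fr{a}$-modules
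\begin{align}\label{eq:C}
C=\CC[U_w][x^{-1}]\,\omega\;\supseteq\;C^+:=\CC[U_w]\,\omega\;.
\end{align}
Here $\fr{u}$ kills $\omega$ and acts on functions by infinitesimal left translations. In particular $e$ acts as $-\partial/\partial x$ in the coordinates $(x,u')$.

\section{$\overline{\Ho^0}(X,\sh{R}_{*w}(\lambda))$ as $w\fr{b}^-$-module}\label{sec:sections}

\subsection{Definition of $\overline{\Ho^0}(X,\sh{R}_{*w}(\lambda))$}
We write out \cite[Definition 4.1]{Eic16} for trivial monodromy, together with the definition of global sections in \cite[Section 2]{KT95}. Let $\sh{D}_Z(\lambda)$ be the sheaf of differential operators on $\sh{O}_Z(-\lambda)$. It acts on $\Omega_Z(\lambda)$ from the right by formal adjoints. Let $\sh{D}_{Z\to Y_l}(\lambda)$ be the transfer bimodule of the affine locally closed embedding $i_l:Z\hookrightarrow Y_l$. Its sections are the differential operators from $i_l^{-1}\sh{O}_{Y_l}(-\lambda)$ to $\sh{O}_Z(-\lambda)$. Then $\sh{R}_{*w}(\lambda)$ is the system of $\sh{D}$-module direct images $\sh{R}_{*w}(\lambda)_l=i_{l*}\Omega_Z(\lambda)$, and
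\begin{align*}
\Gamma_l:=\Ho^0(Y_l,\sh{R}_{*w}(\lambda)_l)=\Ho^0\bigl(Z,\Omega_Z(\lambda)\otimes_{\sh{D}_Z(\lambda)}\sh{D}_{Z\to Y_l}(\lambda)\bigr)\;.
\end{align*}
Since $Z$ is affine, $\Gamma_l$ is spanned by tensors $c\otimes D$ of global sections. The transition map $\Gamma_k\to\Gamma_l$ and the map $\Gamma_{l+m}\to\Gamma_l$ attached to $\xi\in\fr{g}$ are
\begin{align}\label{eq:action}
c\otimes D\mapsto c\otimes(D\circ p^{k*}_l)\qquad\text{and}\qquad c\otimes D\mapsto-c\otimes(D\circ\partial(\xi))\;.
\end{align}
They make $(\Gamma_l)_l$ an inverse system of left $\fr{b}^-$-modules and $\varprojlim_l\Gamma_l$ a left $\fr{g}$-module. By definition
\begin{align*}
\Gamma:=\overline{\Ho^0}(X,\sh{R}_{*w}(\lambda))
\end{align*}
is the sum of the generalized weight spaces of $\varprojlim_l\Gamma_l$.

\subsection{Restriction to $w\fr{b}^-$}
For an $\fr{a}$-module $A$ put $\Ind A=\Uea\fr{q}\otimes_{\Uea\fr{a}}A$. By the PBW theorem $\Ind A=\Uea\fr{v}\otimes A$, so the functor $\Ind$ is exact.

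\begin{Prop}\label{Prop:induced}
Both $\Gamma$ and $\Gamma^s$ are isomorphic to $\Ind C$ as $\fr{q}$-modules.
\end{Prop}
\begin{proof}
\emph{1. A map $\iota:C\to\Gamma$ commuting with $\fr{a}$ and with ${}^s\fr{a}$.}
Let $r_l$ be the section of $\sh{D}_{Z\to Y_l}(\lambda)$ given by restriction to $Z$. Since $r_k\circ p^{k*}_l=r_l$, the family $\iota(c)=(c\otimes r_l)_l$ lies in $\varprojlim_l\Gamma_l$. Let $\xi$ belong to $\fr{a}$ or ${}^s\fr{a}$. Its vector field is tangent to $Z$, so $r_{l+m}\circ\partial(\xi)=\partial_Z(\xi)\circ r_l$, where $\partial_Z(\xi)$ is the Lie derivative on $\sh{O}_Z(-\lambda)$. The formal adjoint of $\partial_Z(\xi)$ is minus the Lie derivative on $\Omega_Z(\lambda)$. Hence \eqref{eq:action} gives
\begin{align*}
\xi\,\iota(c)=\bigl(-c\,\partial_Z(\xi)\otimes r_l\bigr)_l=\iota(\xi c)\;.
\end{align*}
In particular $\iota(C)\subseteq\Gamma$, because $C$ is spanned by weight vectors.

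\emph{2. For $\sigma\in\{1,s\}$ the map $\Uea({}^\sigma\fr{v})\otimes C\to\Gamma$, $u\otimes c\mapsto u\,\iota(c)$, is bijective.}
The roots of $\fr{v}$ form a cofinite subset of $\Phi^{<0}\setminus\{-\alpha\}$, and hence so do the roots of ${}^s\fr{v}$. So $V={}^\sigma U_w^-$ satisfies $U_l^-\subseteq V\subseteq U^-$, and $V_l=V/U_l^-$ is a unipotent algebraic group with Lie algebra ${}^\sigma\fr{v}/\fr{n}_l^-$. Translating \eqref{eq:chart} for $y=w$ by $\sigma$, we see that the action map $V\times\sigma X_w\to N(X_{\sigma w})\subseteq Y$ is an isomorphism. Since $Z$ is open in $\sigma X_w$, the embedding $i_l$ factors as
\begin{align*}
Z=\{1\}\times Z\hookrightarrow V_l\times Z\hookrightarrow Y_l\;,
\end{align*}
where the second map is an open embedding. On $V_l\times Z$ the group $V_l$ acts by translation of the first factor, and by equivariance the line bundle is the pullback of $\sh{O}_Z(\lambda)$.

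A $*$-direct image under an open embedding does not change global sections. So $\Gamma_l$ is the space of sections of $\delta_1\boxtimes\Omega_Z(\lambda)$ on $V_l\times Z$, where $\delta_1$ is the $\sh{D}$-module of distributions supported at $1\in V_l$. These distributions form a free module over the enveloping algebra of the Lie algebra of $V_l$, with basis the evaluation at $1$. Therefore
\begin{align}\label{eq:levell}
\Uea({}^\sigma\fr{v}/\fr{n}_l^-)\otimes C\rightarrow\Gamma_l\;,\quad u\otimes c\mapsto u(c\otimes r_l)\;,
\end{align}
is bijective. It is $\fr{h}$-linear by step 1. It is compatible with the transition maps, because these are $\fr{b}^-$-linear and send $c\otimes r_k$ to $c\otimes r_l$.

It remains to pass to the limit. By \eqref{eq:levell} each $\Gamma_l$ is a weight module, so $\Gamma=\bigoplus_\eta\varprojlim_l(\Gamma_l)_\eta$. The weights of $\Uea({}^\sigma\fr{v})$ and of $\CC[U_w][x^{-1}]$ lie in the root lattice and have degree $\leq0$. Fix $\beta$ in the root lattice. For large $l$ all roots of $\fr{n}_l^-$ have degree $<\deg\beta$, and then the projection $\Uea({}^\sigma\fr{v})\otimes C\to\Uea({}^\sigma\fr{v}/\fr{n}_l^-)\otimes C$ is bijective in weight $\nu+\beta$. This proves the claim.

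\emph{3. Conclusion.}
By step 1 and \eqref{eq:sonC}, the maps $c\mapsto\iota(c)$ and $c\mapsto\iota(\dot sc)$ are $\fr{a}$-linear maps from $C$ to $\Gamma$ and to $\Gamma^s$ respectively. They extend to $\fr{q}$-linear maps on $\Ind C=\Uea\fr{v}\otimes C$, given by $u\otimes c\mapsto u\,\iota(c)$ and $u\otimes c\mapsto{}^su\,\iota(\dot sc)$. Both are bijective by step 2.
\end{proof}

\section{Identification of $\overline{\Ho^0}(X,\sh{R}_{*w}(\lambda))$ as $\fr{g}$-module}\label{sec:identification}

\begin{Thm}[{\cite[Theorem 10.2]{Eic16}}]\label{Thm:main}
Let $s_iw<w$ and let $\lambda\in P$ satisfy $(\lambda+\rho)(h_j)<0$ for all $j\in I$. Then there is an isomorphism of $\fr{g}$-modules
\begin{align*}
\overline{\Ho^0}(X,\sh{R}_{*w}(\lambda))\cong\RV(w\cdot\lambda,=)^\vee\;.
\end{align*}
\end{Thm}

\emph{In Sections \ref{ssec:algebra} and \ref{ssec:proof} we assume that $\lambda$ is as in the theorem.} Since $w^{-1}h_i$ is a negative coroot,
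\begin{align}\label{eq:n}
n:=\nu(h_i)=(\lambda+\rho)(w^{-1}h_i)-1\in\ZZ_{\geq0}\;.
\end{align}
In particular Definition \ref{Def:R} applies to $\nu=w\cdot\lambda$.

\subsection{$\fr{g}$-modules that restrict to $\Ind C$}\label{ssec:algebra}
Let $M$ be any $\fr{g}$-module whose restriction to $\fr{q}$ is identified with $\Ind C$, and put $M^+=\Ind C^+\subseteq M$. The roots of $\fr{n}^-$ are the roots of $\fr{v}$ together with the negatives of the roots of $\fr{u}$. So \eqref{eq:C} gives isomorphisms of $\fr{h}$-modules
\begin{align}\label{eq:chM}
M\cong\Sym\fr{n}_i^-\otimes\CC[x,x^{-1}]\otimes\CC_\nu\;,\qquad M^+\cong\Sym\fr{n}_i^-\otimes\CC[x]\otimes\CC_\nu\;.
\end{align}
Thus $\ch M^+=\ch\MV(\nu)$. By Section \ref{ssec:KM} the weight spaces of $M$ are finite dimensional, and
\begin{align}\label{eq:top}
M_{\nu-k\alpha}=\CC\,(1\otimes x^k\omega)\qquad\text{for }k\in\ZZ\;.
\end{align}
For any $\fr{a}$-module $A$, the PBW filtration of $\Uea\fr{q}$ induces an exhaustive filtration $0=F_{-1}\subseteq F_0\subseteq F_1\subseteq\dots$ of $\Ind A$ by $\fr{a}$-submodules, with
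\begin{align}\label{eq:gr}
F_k/F_{k-1}\cong\Sym^k(\fr{q}/\fr{a})\otimes A\;.
\end{align}
On the right side $\xi\in\fr{a}$ acts by $\ad\xi\otimes1+1\otimes\xi$.

\begin{Lemma}\label{Lemma:torsion}
$M^+$ is the set of vectors of $M$ killed by a power of $e$. It is a $\fr{g}$-submodule, and $f$ acts locally nilpotently on $M/M^+$.
\end{Lemma}
\begin{proof}
The operator $\ad e$ is locally nilpotent on $\fr{g}$, hence on $\Sym^k(\fr{q}/\fr{a})$. The operator $-\partial/\partial x$ is locally nilpotent on $C^+$ and injective on $C/C^+$. Adding a commuting locally nilpotent operator preserves each of these two properties. So by \eqref{eq:gr} the action of $e$ is locally nilpotent on $M^+$ and injective on $M/M^+=\Ind(C/C^+)$. This proves the first assertion. The second follows from it and the local nilpotence of $\ad e$ on $\fr{g}$.

By \eqref{eq:chM}, $M/M^+$ has the character of $\Sym\fr{n}_i^-\otimes x^{-1}\CC[x^{-1}]\otimes\CC_\nu$, where $x^{-1}$ has weight $\alpha$. As $\Sym\fr{n}_i^-$ is finite dimensional in each degree, for every $\eta$ we have $(M/M^+)_{\eta-k\alpha}=0$ for $k\gg0$. This gives the last assertion.
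\end{proof}

\begin{Lemma}\label{Lemma:socle}
Every nonzero $\fr{g}$-submodule of $M^+$ contains $M_\nu$.
\end{Lemma}
\begin{proof}
The weights of $M^+$ lie in $\nu-Q^+$, so a nonzero submodule contains a singular vector $v$, say of weight $\eta$. Since $\dim M_\nu=1$, it is enough to show that $\eta=\nu$.

Apply \eqref{eq:gr} to $A=C^+$ and take $k$ minimal with $v\in F_k$. The class of $v$ in $F_k/F_{k-1}$ is $\varphi\,\omega$ for some nonzero $\varphi\in\Sym^k(\fr{q}/\fr{a})\otimes\CC[U_w]$ of weight $\eta-\nu$. We view $\varphi$ as a vector valued polynomial on $U_w$. From $\fr{u}v=0$ we get $(1\otimes\xi)\varphi=-(\ad\xi\otimes1)\varphi$ for $\xi\in\fr{u}$, and by iteration
\begin{align*}
(1\otimes\xi_1\cdots\xi_r)\varphi=(-1)^r(\ad\xi_r\cdots\ad\xi_1\otimes1)\varphi\qquad\text{for }\xi_1,\dots,\xi_r\in\fr{u}\;.
\end{align*}
If $\varphi(1)$ were zero, all derivatives of $\varphi$ at $1\in U_w$ would therefore vanish, and $\varphi$ would be zero. So $\varphi(1)\neq0$. Evaluation at the $T$-fixed point $1$ preserves weights, hence $\eta-\nu$ is a weight of $\Sym^k(\fr{q}/\fr{a})$.

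The weights of $\fr{q}/\fr{a}$ lie in $w\Phi^{<0}$. Thus $\eta=\nu-w\gamma$ for some $\gamma\in Q^+$, that is, $\eta+\rho=w(\lambda+\rho-\gamma)$. Lemma \ref{Lemma:Casimir}, applied to $M^+$, now gives
\begin{align}\label{eq:norm}
0=|\lambda+\rho-\gamma|^2-|\lambda+\rho|^2=(\gamma,\gamma)-2(\lambda+\rho,\gamma)\;.
\end{align}
By \eqref{eq:form} we have $(\gamma,\gamma)\geq0$, and $(\lambda+\rho,\gamma)<0$ unless $\gamma=0$. So $\gamma=0$.
\end{proof}

\subsection{Proof of the theorem}\label{ssec:proof}
By Proposition \ref{Prop:induced}, Section \ref{ssec:algebra} applies to $M=\Gamma$ and to $M=\Gamma^s$.

We claim that every nonzero submodule $K$ of $\Gamma$ contains $\Gamma_\nu$. By Lemma \ref{Lemma:socle} it suffices to show that $K\cap\Gamma^+\neq0$. Suppose that $K\cap\Gamma^+=0$. Then $K$ embeds into $\Gamma/\Gamma^+$, so $f$ is locally nilpotent on $K$ by Lemma \ref{Lemma:torsion}. Since $e$ acts on $\Gamma^s$ as $-f$, the same lemma gives $K^s\subseteq(\Gamma^s)^+$. By Lemma \ref{Lemma:socle} for $\Gamma^s$ and by \eqref{eq:top}, $K$ contains
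\begin{align*}
(\Gamma^s)_\nu=\Gamma_{s\nu}=\Gamma_{\nu-n\alpha}=\CC\,(1\otimes x^n\omega)\;.
\end{align*}
This line lies in $\Gamma^+$, because $n\geq0$ by \eqref{eq:n}. This contradiction proves the claim.

Let $\phi\in\Gamma^\vee$ be a nonzero vector of weight $\nu$. The annihilator of $(\Uea\fr{g})\phi$ in $\Gamma$ is a submodule that does not contain $\Gamma_\nu$, so it is zero. Since the weight spaces are finite dimensional, $\phi$ generates $\Gamma^\vee$.

By \eqref{eq:chM} there is no weight $\nu+\beta$ with $\deg\beta>0$, so $\fr{n}_i\phi=0$. The functional $fe\phi$ has weight $\nu$, and $(fe\phi)(1\otimes\omega)=\phi(fe(1\otimes\omega))=0$ because $e\omega=0$. So $fe\phi=0$. By Definition \ref{Def:R} we obtain a surjection $\RV(\nu,=)\to\Gamma^\vee$ sending the generator to $\phi$. By \eqref{eq:chR} and \eqref{eq:chM} the two modules have the same character, so this map is an isomorphism. Dualizing gives Theorem \ref{Thm:main}.\qed

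\subsection{Comments on the proof}

\begin{Rem}\label{Rem:singular}
The theorem remains true under the weaker assumption that $(\lambda+\rho)(h_j)\leq0$ for all $j$ and $(w\cdot\lambda)(h_i)\geq0$. Only the last step of Lemma \ref{Lemma:socle} changes. Equation \eqref{eq:norm} now forces $(\gamma,\gamma)=(\lambda+\rho,\gamma)=0$. By $(\gamma,\gamma)=0$, $\gamma$ is a multiple of the null root $\delta$, all of whose coefficients are positive. The numbers $(\lambda+\rho)(h_j)$ are not all zero, since $(\lambda+\rho)(w^{-1}h_i)>0$. Hence $(\lambda+\rho,\delta)<0$, and again $\gamma=0$.
\end{Rem}

\begin{Rem}\label{Rem:KT}
Let $\sh{B}_w(\lambda)$ be the $*$-direct image from $X_w$. With $X_w$ in place of $Z$ and $\sigma=1$, the proof of Proposition \ref{Prop:induced} shows that $\overline{\Ho^0}(X,\sh{B}_w(\lambda))\cong\Ind C^+$ as $\fr{q}$-module. For $\lambda$ as in the theorem, the proof of Lemma \ref{Lemma:socle} then shows that its dual is generated by a vector of highest weight $\nu$. Comparing characters, we recover the isomorphism $\overline{\Ho^0}(X,\sh{B}_w(\lambda))\cong\MV(w\cdot\lambda)^\vee$ of \cite[Theorem 3.4.1(ii)]{KT95}.
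\end{Rem}

\end{document}
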